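# When does an integrable system scramble?

Claude

*Autonomous unpublished manuscript*

**Abstract.** An unstable fixed point gives a lower bound on the growth rate of out-of-time-order correlators (OTOCs), even without chaos. We replace this bound by an exact formula for integrable systems with any number of degrees of freedom, under standard assumptions on their singularities. The OTOC exponent equals the largest instability rate of hyperbolic type. Other unstable directions do not reduce it, and instabilities of focus-focus type do not contribute. We also solve two many-body models with no assumption on their singularities. In the Neumann model, the exponent stays finite at large $N$, although the fixed-point bound tends to zero. In Gaudin magnets, including the BCS model, it vanishes.

*Introduction.*— In the semiclassical limit, an OTOC becomes the phase-space average of a squared Poisson bracket. Rare trajectories can dominate this average, so its exponential growth, or scrambling, need not signal chaos. Xu, Scaffidi and Cao [1] made this quantitative (see also [2]). They showed that a fixed point with unstable exponents $\omega_1\ge\omega_2\ge\dots>0$ implies

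$$\lambda_{\rm OTOC}\ge\lambda_{\rm saddle}=\omega_1-\sum_{j>1}\omega_j , \tag{1}$$

and asked which many-body integrable systems scramble through saddles.

Later work has treated wave packets launched at a saddle [3], higher moments of the commutator [4], normally hyperbolic manifolds near an index-one saddle [5], and weakly broken separatrices [6]. To our knowledge, the ensemble exponent has not been determined when several instabilities coexist. This is the usual many-body situation, and there (1) is often empty.

We determine that exponent here. Take finitely many observables $O_a$ whose differentials span every cotangent space, for instance all spin components. The OTOC $C(t)=\sum_{a,b}\int\{O_a(t),O_b\}^2$ is then within constant factors of $\int\|D\phi_t\|^2$, where $\phi_t$ is the flow. More generally, define the generalized Lyapunov exponents [7]

$$\lambda(m)=\lim_{t\to\infty}\frac1t\ln\int\|D\phi_t\|^m,\qquad \lambda_{\rm OTOC}=\lambda(2). \tag{2}$$

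Integrals use the Liouville measure. A positive continuous weight, such as a Gibbs factor, does not affect the exponents. As in the derivation of (1), the limit $\hbar\to0$ is taken first.

Our main result is

$$\lambda(m)=\max\{0,\ (m-1)\,\omega_h,\ (m-2)\,\omega_f\},\qquad\text{hence}\qquad\lambda_{\rm OTOC}=\omega_h . \tag{3}$$

Here $\omega_h$ and $\omega_f$ are the largest hyperbolic and focus-focus instability rates, defined below.

*Two-dimensional case.*— We first illustrate the method on the Lipkin-Meshkov-Glick (LMG) top of Ref. [1]. Its Hamiltonian on the unit sphere is $K=x+2z^2$, and it has one saddle, with $\omega=\sqrt3$.

A vector tangent to an energy contour is stretched by the ratio $A_t$ of final to initial speed. At distance $r$ from the saddle the speed is of order $r$, and it can never exceed a constant. Thus $A_t\lesssim\min(1/r,e^{\omega|t|})$, and

$$\int A_t^4\lesssim\int_0^1 r\,dr\,\min(1/r,e^{\omega|t|})^4\sim e^{2\omega|t|}.$$

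We prove below that the OTOC of any integrable system grows at most half as fast as $\int A_t^4$. This gives $\lambda_{\rm OTOC}\le\omega$, matching (1). Near a singularity of codimension four, $r\,dr$ becomes $r^3dr$, and the exponential growth disappears.

*General case.*— Let $F=(F_1,\dots,F_n)$ be commuting real-analytic integrals, independent almost everywhere, on a compact $2n$-dimensional phase space. Let $H=h(F)$ with $h$ smooth. We write $X_f$ for the Hamiltonian vector field of $f$, and use a metric compatible with the symplectic form. Constants $C$ never depend on time.

At a regular point $w$, the vectors $X_{c\cdot F}$, $c\in\mathbb R^n$, span a Lagrangian subspace. The flow preserves each of these vector fields, so the norm of $D\phi_t$ on this subspace is

$$A_t(w)=\max_{c\ne0}\frac{|X_{c\cdot F}(\phi_tw)|}{|X_{c\cdot F}(w)|}. \tag{4}$$

In orthonormal symplectic frames adapted to the subspace, $D\phi_t$ has the form $\begin{pmatrix}a&b\\0&(a^T)^{-1}\end{pmatrix}$, familiar from KAM theory [8]. Its diagonal blocks have norms $A_t(w)$ and $A_{-t}(\phi_tw)$.

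It suffices to take integer $t$, so that $D\phi_t$ is a product of $t$ bounded triangular matrices. Each term of its off-diagonal block consists of lower diagonal blocks up to some time $s$, one off-diagonal block, and upper diagonal blocks afterwards. Hence

$$\|D\phi_t(w)\|\le C\sum_{s=0}^tA_{-s}(\phi_sw)\,A_{t-s}(\phi_sw).$$

Liouville's theorem and the Cauchy-Schwarz inequality give, for every $m>0$,

$$\int\|D\phi_t\|^m\le C(t+1)^m\sum_{s=0}^t\Big(\int A_{-s}^{2m}\int A_{t-s}^{2m}\Big)^{1/2}. \tag{5}$$

This inequality requires no assumption on the singularities of $F$.

To evaluate it, we recall their classification. An *orbit* means an orbit of the joint flow of $F_1,\dots,F_n$, and compact orbits are points or tori. A *leaf* is a connected component of a level set of $F$.

Near a nondegenerate singular point there are analytic canonical coordinates $(I,\theta,x_1,y_1,\dots,x_k,y_k)$ in which $F$ and $(I,f_1,\dots,f_k)$ are analytic functions of each other [9]. Each *block* $f_j$ has $2d$ real coordinates and is one of the following:

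- elliptic: $f=x^2+y^2$, with $x,y$ real and $d=1$;
- hyperbolic: $f=xy$, with $x,y$ real and $d=1$;
- focus-focus: $f=xy$, with $x,y$ complex, symplectic form $\mathrm{Re}\,dx\wedge dy$, and $d=2$.

Around a compact orbit, such coordinates exist on a finite cover of a whole neighborhood, with $\theta$ periodic [9]. A non-elliptic block then contributes Lyapunov exponents $\pm\chi$, each of multiplicity $d$, where $\chi=\partial H/\partial(\mathrm{Re}f)$ at the orbit. The *wall* of a block is the germ of $\{f=0\}$ in the space of values of $F$.

We allow two kinds of leaves.

1. *Neutral* leaves, on which $\sup\|D\phi_t\|$ grows subexponentially. These may be arbitrarily degenerate.
2. Leaves whose singular points are nondegenerate and whose compact orbits all have the same walls.

The condition on walls is the form of Zung's non-splitting (topological stability) condition [10] that we need. It is automatic for $n=1$, for leaves with only one compact orbit up to symmetries of $F$, and for products of these.

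Let $\omega_h$ and $\omega_f$ be the suprema of $|\chi|$ over the hyperbolic and focus-focus blocks of compact orbits in non-neutral leaves. An empty supremum is zero.

**Theorem 1.** *Under these assumptions, the limit (2) exists for all $m>0$ and is given by (3). The upper bound also holds without the condition on walls.*

The proof uses two lemmas, established in Appendix A. Note that a block function, being a function of $F$, is conserved in a neighborhood of the entire leaf.

**Lemma 1.** *Let $f$ be a block at a point $w_0$ of a non-neutral leaf, and put $r^2=|x|^2+|y|^2$. Set $\omega=0,\omega_h,\omega_f$ according to its type. For each $\epsilon>0$, all $w$ near $w_0$, and all $t$,*

$$|df(\phi_tw)|\le C\min\{1,\ r(w)\,e^{(\omega+\epsilon)|t|}\}.$$

**Lemma 2.** *Suppose a compact orbit in a leaf of the second kind has a non-elliptic block of rate $|\chi|$. Then there are compact orbits with exactly one block, of the same type, whose rates are arbitrarily close to $|\chi|$.*

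For the upper bound, we estimate $\int A_t^{2m}$ near each point $w_0$. A neutral leaf has arbitrarily small invariant neighborhoods. By continuity and submultiplicativity, $A_t\le Ce^{\epsilon|t|}$ on one of them.

Otherwise we use the normal form at $w_0$. The vector fields of the $I$'s and of the real components of the $f_j$ are mutually orthogonal in these coordinates. Their lengths are of order $1$ and $r_j$, respectively. Lemma 1 therefore gives

$$A_t\le C+C\sum_j\min\{1/r_j,\ e^{(\omega^{(j)}+\epsilon)|t|}\},$$

where $\omega^{(j)}$ is the value of $\omega$ for block $j$. Each block contributes

$$\int_0^1r^{2d-1}\min\{1/r,e^{(\omega+\epsilon)|t|}\}^{2m}dr\le C(1+|t|)\,e^{2\max(m-d,0)(\omega+\epsilon)|t|}.$$

Cover phase space by finitely many such neighborhoods, apply (5), and let $\epsilon\to0$. This proves "$\le$" in (3).

For the lower bound, we apply the strip argument of Ref. [1] to the orbits supplied by Lemma 2. Near such an orbit, $x(t)=e^{\kappa t}x$ and $y(t)=e^{-\kappa t}y$, with $\kappa=\kappa(I,xy)$. We may assume $\mathrm{Re}\,\kappa=\chi>0$ on the orbit, which lies at $I=0$. For small $\delta$, the set

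$$|I|<\delta,\qquad|y|<\delta,\qquad|x|<\delta e^{-(\chi+\epsilon)t}$$

remains in the chart until time $t$. Its volume is of order $e^{-d(\chi+\epsilon)t}$. On it, $\|\partial x(t)/\partial x\|\ge e^{(\chi-\epsilon)t}(1-Ct|xy|)$, and $t|xy|\to0$. Thus

$$\liminf_{t\to\infty}\frac1t\ln\int\|D\phi_t\|^m\ge(m-d)\chi. \tag{6}$$

Since also $\|D\phi_t\|\ge1$, Theorem 1 follows. ∎

To compare with (1), observe that $\lambda_{\rm saddle}>0$ requires $\omega_1$ to be simple, hence hyperbolic. Theorem 1 then gives $\lambda_{\rm OTOC}\ge\omega_1$, which is strictly stronger whenever there is a second unstable direction. The subtraction in (1) is the cost of holding a trajectory near the fixed point. By Lemma 2, the trajectory can leave along the weaker directions and still keep the strongest instability.

*Few-body examples.*— Couple $n$ LMG tops through any smooth $H=h(K_1,\dots,K_n)$. Each $K_i$ is a Morse function with range $[-1,17/8]$ and saddle value $1$. Theorem 1 gives

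$$\lambda_{\rm OTOC}=\sqrt3\,\max_j\ \max_{e\in[-1,17/8]^n,\ e_j=1}|\partial_jh(e)|.$$

For $H=\sin(K_1+K_2-2)$ this equals $\sqrt3$. The bound (1) is zero at the double saddle, and its best value over all fixed points is $\sqrt3\cos(9/8)\approx0.75$.

Next take two spins of lengths $R_1<R_2$, with $H=\frac12(z_1+x_1x_2+y_1y_2+z_1z_2)$ in terms of unit vectors. This system is nondegenerate, with one focus-focus point and no hyperbolic block [11]. The fixed point is exponentially unstable, yet $\lambda_{\rm OTOC}=0$. The instability appears in higher moments, for example $\lambda(4)=2\omega_f$.

*Many-body examples.*— Large systems usually have degenerate singularities as well. The next two theorems need no assumption about them.

The *Neumann model* describes $N$ oscillators coupled by a spherical constraint [12]. It is also the Hamiltonian version of the spherical Sherrington-Kirkpatrick model [13]:

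$$H=\frac12\sum_{i=1}^N(p_i^2+a_iq_i^2),\qquad|q|=1,\quad q\cdot p=0,\quad a_1<\dots<a_N .$$

**Theorem 2.** *Average over $H\le E$, for any $E>a_N/2$. For every $N\ge2$ and $m\ge1$, $\lambda(m)=(m-1)\sqrt{a_N-a_1}$. In particular,*

$$\lambda_{\rm OTOC}=\sqrt{a_N-a_1}. \tag{7}$$

The proof is in Appendix B. The fixed points $q=\pm e_k$ have unstable exponents $\sqrt{a_k-a_j}$, $j<k$. Since $\sqrt{a_k-a_1}-\sqrt{a_k-a_2}\le\sqrt{a_2-a_1}$, the best value of (1) is $\sqrt{a_2-a_1}$. So (1) measures a level spacing, while the true exponent measures the bandwidth. For $a_i=i/N$, they are $N^{-1/2}$ and $\sqrt{1-1/N}$.

*Gaudin magnets* consist of $N$ unit spins with integrals

$$F_i=BS_i^z+\sum_{j\ne i}\frac{\mathbf S_i\cdot\mathbf S_j}{\varepsilon_i-\varepsilon_j},$$

where $B\ne0$ and the $\varepsilon_i$ are real and distinct. They include the central spin and reduced BCS models [14].

**Theorem 3.** *For $N\ge12$ and every smooth $H=h(F)$, $\lambda_{\rm OTOC}=0$.*

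The proof, in Appendix C, uses (5) directly. It follows that the Cooper instability of the BCS model produces no scrambling. This is consistent with the focus-focus character of the unstable equilibria found in the related Jaynes-Cummings-Gaudin model [15].

*Discussion.*— Within the class of Theorem 1, the question of Ref. [1] has a complete answer. An integrable system scrambles exactly when some compact orbit has a hyperbolic block of nonzero rate. The deciding quantity is the codimension of the unstable singular set. For codimension two, the squared sensitivity outweighs the small volume. For codimension four, the two cancel.

Our results take $\hbar\to0$ and then $t\to\infty$, at fixed $N$. They do not control how prefactors depend on $N$, or quantum corrections near the Ehrenfest time. When the condition on walls fails, the upper bound in (3) and the lower bound (6) remain valid, but we have not determined the exponent.

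## Appendix A: Proofs of the lemmas

Locally, the singular set of $F$ is the union of the transverse sheets $\{x_j=y_j=0\}$. These glue into an immersed symplectic submanifold $\Sigma$, invariant under all the flows.

Fix a block $f$ at $w_0$. Let $Z$ be the connected component of $\{F=F(w_0)\}$ in $\Sigma$ that contains the corresponding point. It is compact and is a finite union of orbits [10]. Let $Z_\delta$ be the component of $\{|F-F(w_0)|<\delta\}$ in $\Sigma$ containing $Z$.

The type and wall of the sheet are constant along $Z$, since they are constant in each chart. So in any chart along $Z$, the local block function $f'$ has the same zero set as $f$. This gives $f=G(F)f'$, where $G$ is a nonzero number or an invertible real $2\times2$ matrix. Writing $r$ for the distance to the sheet, we obtain

$$|df|\asymp r \tag{A1}$$

in an immersed tube $r<r_0$ around $Z_\delta$. For an elliptic block, the conserved quantity $|f|$ is also comparable to $r^2$. This proves Lemma 1 in that case.

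*Normal stretching.* For the other types, the normal bundle splits into the $x$ and $y$ axes. The flow of $\mathrm{Re}f$ fixes $Z$ pointwise and expands one axis, $N^+$. Its rate is constant in each chart, hence equal to $1$ along $Z$. This selects $N^+$ consistently on $Z_\delta$.

All the flows act conformally on the two axes, with reciprocal factors. Let $\alpha_c$ be the instantaneous logarithmic stretching rate of $N^+$ under the flow of $c\cdot F$. It is linear in $c$. Since $dF$ vanishes on the normal bundle, any function $g(F)$ acts there like $c\cdot F$ with $c=\nabla g$. For a compact orbit $O\subset Z$, let $\chi_O(c)$ be the mean of $\alpha_c$ over $O$. Then $|\chi_O(\nabla h)|$ is the rate $|\chi|$ of the main text.

Take any $\phi_t$-invariant probability measure on $Z$. Translating it by a commuting flow changes $\alpha_{\nabla h}$ by a total time derivative, so the mean of $\alpha_{\nabla h}$ is unchanged. Averaging over growing cubes in $\mathbb R^n$ yields a jointly invariant measure with the same mean. That measure lives on compact orbits, because noncompact orbits carry no finite jointly invariant measure.

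The mean therefore lies in the interval $\mathcal I$ spanned by the numbers $\chi_O(\nabla h)$, $O\subset Z$. Limits of long time averages are invariant measures, so compactness gives:

(∗) For $T$ large and then $\delta$ small, every time-$T$ average of $\alpha_{\nabla h}$ in $Z_\delta$ lies within $\epsilon/2$ of $\mathcal I$.

*Proof of Lemma 1.* We have $\mathcal I\subset[-\omega,\omega]$. By (∗) and the invariance of $\Sigma$, $r(\phi_{\pm T}w)\le e^{(\omega+\epsilon)T}r(w)$ in the tube, for small $r_0$. With (A1), this proves the lemma until the trajectory first exits.

If $r_0$ is small compared with $\delta$, conservation of $F$ forces the exit to occur at $r=r_0$. From then on $r(w)e^{(\omega+\epsilon)|t|}\ge r_0/C$, and the trivial bound $|df|\le C$ suffices. The condition on walls was not used. ∎

*Proof of Lemma 2.* We first show that $\chi_O=\chi_{O'}$ for compact orbits $O,O'\subset Z$. Regard the actions and block functions at $O$ as functions of $F$. Their gradients span $\mathbb R^n$, so there are three cases to check.

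- Let $c$ be the gradient of an action. The flow of that action is periodic near $O$. By analyticity it is periodic on a connected neighborhood of the leaf, so both rates vanish.
- Let $c$ be normal to the wall of $Z$. Its flow fixes $Z$ pointwise and $\alpha_c$ is constant in each chart. The two rates agree because $Z$ is connected.
- Let $c$ be normal to another wall of $O$. By assumption this is also a wall of $O'$. At both orbits $c$ belongs to a different block, which acts trivially on $N^+$, so both rates vanish.

Thus $\mathcal I$ is a single point. Cover $Z$ by finitely many charts. In each chart, the other walls meet the wall of $Z$ in proper submanifolds, so we can choose a value of $F$ on $Z_\delta$ that avoids them all. Its level set in $Z_\delta$ consists of compact orbits with a single block. By (∗), their rates are within $\epsilon$ of $|\chi|$. ∎

## Appendix B: The Neumann model

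The equations of motion are $\ddot q_i=(\nu-a_i)q_i$, with $\nu=\sum_i(a_iq_i^2-p_i^2)$. Following the classical spectral approach [12], set

$$U=\sum_i\frac{q_i^2}{z-a_i},\qquad V=\sum_i\frac{q_ip_i}{z-a_i},\qquad W=1+\sum_i\frac{p_i^2}{z-a_i}.$$

Then

$$\dot U=2V,\qquad\dot V=W+(\nu-z)U,\qquad\dot W=2(\nu-z)V. \tag{B1}$$

The function $\Delta(z)=UW-V^2=\sum_iF_i/(z-a_i)$ is conserved. Here

$$F_i=q_i^2+\sum_{j\ne i}\frac{J_{ij}^2}{a_i-a_j},\qquad J_{ij}=q_ip_j-q_jp_i,$$

with $\sum F_i=1$ and $H=\frac12\sum a_iF_i$.

Fix an ergodic invariant measure. Each condition $q_i=p_i=0$ is invariant. The measure therefore lives on a smaller Neumann system, all of whose oscillators have $(q_i,p_i)\ne0$ almost surely. The linearized flow splits into a part tangent to this subsystem and one normal plane for each absent oscillator.

*Tangent exponents vanish.* Work in the subsystem. If an exponent were nonzero, there would be a recurrent point $w$ and a vector $\xi\ne0$ with $D\phi_t\xi\to0$. The zeros of $q_i(t)$ are isolated, so we may assume that all $q_i\ne0$ at $w$. Conservation of $F$ gives $dF(\xi)=0$.

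Let $u_k$ be the zeros of $U$, which are simple, and let $v_k=V(u_k)$. The pairs $(u_k,v_k/2)$ are the usual canonical elliptic coordinates, and $\Delta(u_k)=-v_k^2$. Let $G_k$ be the integral $\Delta(z)$ with $z$ frozen at $u_k(w)$. At $w$,

$$dG_k=-\Delta_z(u_k)\,du_k-2v_k\,dv_k .$$

If $dG_k\ne0$, then $dG_k(\xi)=0$ makes the $(u_k,v_k)$ component of $\xi$ a multiple of $X_{G_k}(w)$.

If $dG_k=0$, then $U=V=0$ and $\Delta_z=U_zW=0$ at $u_k$. Hence $W=0$ there, and so $p\ne0$. Since $p\perp q$, strict Cauchy-Schwarz gives $\Delta_{zz}=2(U_zW_z-V_z^2)>0$. For nearby values of $F$, therefore, $\Delta$ has a local minimum $\mu_k(F)$ at a point $\beta_k(F)$, both smooth, and

$$\mu_k=-v_k^2-g\,(u_k-\beta_k)^2$$

with $g$ smooth and positive. The integral $\mu_k$ is critical at $w$, so its Hessian is conserved along the trajectory and must vanish on $\xi$. As $d\beta_k(\xi)=0$, the $(u_k,v_k)$ component of $\xi$ is zero.

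Altogether, $\xi=X_G(w)$ for some integral $G$. Then $D\phi_t\xi=X_G(\phi_tw)$ cannot tend to zero, by recurrence. This is a contradiction.

*Normal exponents.* An absent oscillator obeys $\ddot\psi=(\nu(t)-z)\psi$ with $z=a_i$. The Lyapunov exponent $\gamma(z)$ of this equation is subharmonic in $z\in\mathbb C$ [16].

By (B1), the form $W\psi^2-2V\psi\dot\psi+U\dot\psi^2$ is conserved. For real $z>a_N$ it is at least $\psi^2+\dot\psi^2/(z-a_1)$, so $\gamma=0$ there.

Put $k=\sqrt{a_N-z}$ with $\mathrm{Re}\,k\ge0$. Rewriting the equation in the variables $k\psi\pm\dot\psi$ shows that $\gamma\le\mathrm{Re}\,k+\sup|\nu-a_N|/|k|$. So $\gamma-\mathrm{Re}\,k$ is subharmonic and bounded above on $\mathbb C\setminus[a_N,\infty)$. Its upper limit is nonpositive at infinity and on the cut, except possibly at $a_N$.

The maximum principle, which allows one exceptional point for functions bounded above, gives $\gamma\le\mathrm{Re}\,k$. The submean inequality extends this to $z=a_N$. Every normal exponent is thus at most $\Omega=\sqrt{a_N-a_1}$.

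*Upper bound.* We use three general results.

- The entropy of an ergodic measure is at most the sum of its positive exponents [17]. Applied within each subsystem, and combined with the variational principle, this gives zero topological entropy.
- For a $C^\infty$ map of a closed manifold, the topological entropy equals the growth rate of $\int\max_l\|\wedge^lD\phi_t\|$ [18]. Hence $\int\|D\phi_t\|=e^{o(t)}$. To apply this, replace $H$ by a smooth function of $H$ that is unchanged below $E$ and constant at high energy, and compactify the momentum spaces.
- On a compact invariant set, the growth rate of $\sup\|D\phi_t\|$ is the largest exponent of an ergodic measure [19]. Here it is at most $\Omega$.

Therefore $\int\|D\phi_t\|^m\le\sup\|D\phi_t\|^{m-1}\int\|D\phi_t\|\le e^{(m-1)\Omega t+o(t)}$.

*Lower bound.* We first show that a recurrent point with $F_i=0$ has $q_i=p_i=0$. Define

$$Q_i=\sum_{j\ne i}\frac{J_{ij}q_j}{a_i-a_j},\qquad P_i=q_i+\sum_{j\ne i}\frac{J_{ij}p_j}{a_i-a_j}.$$

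Then $F_i=q_iP_i-p_iQ_i$. Using $\dot J_{ij}=(a_i-a_j)q_iq_j$, we also find $\dot Q_i=P_i-q_i^3$. If $F_i=0$ and $(q_i,p_i)\ne0$, then $(Q_i,P_i)=\kappa\,(q_i,p_i)$ for a continuous function $\kappa$ with $\dot\kappa=-q_i^2$. This function decreases strictly, which excludes recurrence.

Now take regular tori of the subsystem $q_1=p_1=0$ on which $F\to(0,\dots,0,1)$. They exist by Sard's theorem and eventually lie in $H<E$. By the previous paragraph, their invariant measures concentrate on the fixed points $\pm e_N$. There $U(a_1)=\Delta(a_1)=-1/\Omega^2$.

On the normal plane of such a torus, the quadratic part of $F_1$ is $Wq_1^2-2Vq_1p_1+Up_1^2$, evaluated at $z=a_1$. Its determinant $\Delta(a_1)$ is negative, so the torus has a single block, which is hyperbolic.

By (B1), the normal equation has solutions with $\dot\psi/\psi=(V\pm\sqrt{-\Delta})/U$. The function $U(a_1)$ never vanishes on the subsystem, and $V/U=\frac12\partial_t\ln|U|$ averages to zero. Hence

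$$|\chi|=\sqrt{-\Delta(a_1)}\,\big\langle|U(a_1)|^{-1}\big\rangle\longrightarrow\Omega .$$

Equation (6) completes the proof of Theorem 2. ∎

## Appendix C: Gaudin magnets

By (5), it suffices to prove that $\int A_t^4$ grows subexponentially in $|t|$.

The Lax vector $\mathbf L(u)=B\mathbf e_3+\sum_i\mathbf S_i/(u-\varepsilon_i)$ obeys $\dot{\mathbf L}=\mathbf L\times\sum_i(\partial_ih)\,\mathbf S_i/(u-\varepsilon_i)$. Thus $\mathbf L_t(u)=O_t(u)\mathbf L(u)$, with $O_t$ complex orthogonal and holomorphic away from the $\varepsilon_i$. Near any other real point,

$$\|O_t(u)^{-1}\|\le e^{C|\mathrm{Im}\,u||t|}. \tag{C1}$$

*Reduction to interpolation.* Encode a tangent vector as $\xi(u)=\sum_i\delta\mathbf S_i/(u-\varepsilon_i)$, so that $\mathbf L\cdot\xi=\sum_idF_i(\xi)/(u-\varepsilon_i)$. Given a unit vector $\xi$ at $\phi_tw$, we construct $\eta$ at $w$ with $dF(\eta)=dF(\xi)$. Since $|X_f|=|df|$, a bound on $|\eta|$ that is uniform in $\xi$ bounds $A_t(w)$.

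Let $\Pi=\prod_i(u-\varepsilon_i)$, $\mathbf R=\Pi\mathbf L$ and $\rho=\Pi^2\,\mathbf L_t\cdot\xi$. The polynomial $\rho$ has degree less than $2N$ and bounded coefficients. We need a polynomial vector $\mathbf P$ of degree less than $N$ with $\mathbf R\cdot\mathbf P=\rho$. After taking real parts of its coefficients, $\eta=\mathbf P/\Pi$ is the required vector. It is tangent to the spheres because $\rho(\varepsilon_i)=0$.

The component $R_3$ has degree $N$ and leading coefficient $B$. Its zeros $\zeta$ are simple for almost every $w$. Write $\perp$ for the first two components. Choose vectors $\alpha(\zeta)$ with $\mathbf R_\perp(\zeta)\cdot\alpha(\zeta)=\rho(\zeta)$, and set

$$\mathbf P_\perp(u)=\sum_\zeta\frac{\alpha(\zeta)R_3(u)}{R_3'(\zeta)(u-\zeta)},\qquad P_3=\frac{\rho-\mathbf R_\perp\cdot\mathbf P_\perp}{R_3}. \tag{C2}$$

This solves the equation, with $\|\mathbf P\|\le C(1+\|\mathbf P_\perp\|)$ in the coefficient norm.

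Fix $w_0$ and $\epsilon>0$. Surround the distinct zeros of $R_3$ at $w_0$ by small disjoint discs, and restrict $w$ to a small neighborhood of $w_0$. If $\alpha$ is holomorphic on a closed disc, that disc contributes

$$\frac1{2\pi i}\oint\alpha(v)\,\frac{R_3(u)-R_3(v)}{(u-v)R_3(v)}\,dv$$

to (C2), which is bounded by $C\sup|\alpha|$. There are three kinds of disc.

- The center is some $\varepsilon_i$. Then $\mathbf R(\varepsilon_i)\ne0$, so one component of $\mathbf R_\perp$ has no zero in the disc. Dividing $\rho$ by it gives a bounded holomorphic $\alpha$.
- The center is another real point. Take $\alpha=(\Pi\,O_t^{-1}\xi)_\perp$. By (C1), $|\alpha|\le Ce^{\epsilon|t|}$ if the disc is small enough.
- The center is not real. Take $\alpha=\rho\,\overline{\mathbf R}_\perp/|\mathbf R_\perp|^2$ at each zero.

Let $\mathcal D$ be the union of the open discs of the third kind, chosen with closure off the real axis. We obtain

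$$A_t\le C(e^{\epsilon|t|}+Y),\qquad Y=\sum_{\zeta\in\mathcal D:\ L_3(\zeta)=0}\frac1{|L_3'(\zeta)|\,|\mathbf L_\perp(\zeta)|}. \tag{C3}$$

*Moments of $Y$.* For $u\in\mathcal D$ and independent uniform spins, we claim that $(\mathbf L(u),L_3'(u))\in\mathbb C^4$ has a uniformly bounded density. Its characteristic function at $(\mathbf b,b')\in\mathbb C^4$ has modulus $\prod_i\big|\sin|\mathbf k_i|\big|/|\mathbf k_i|$, where

$$\mathbf k_i=\mathrm{Re}\Big[\frac{\mathbf b}{u-\varepsilon_i}-\frac{b'\,\mathbf e_3}{(u-\varepsilon_i)^2}\Big].$$

Each component is a rational function of $\varepsilon_i$ with numerator of degree at most three. Since $u\ne\bar u$, any four of the $\mathbf k_i$ determine $(\mathbf b,b')$. By compactness, all but at most three of them satisfy $|\mathbf k_i|\ge|(\mathbf b,b')|/C$. The characteristic function thus decays with power $N-3\ge9$ and is integrable on $\mathbb R^8$. This proves the claim.

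We now use the Kac-Rice counting argument. For nonnegative lower semicontinuous $g$, the sum of $g$ over the simple zeros of $L_3$ in $\mathcal D$ is at most

$$\liminf_{\delta\to0}\frac1{\pi\delta^2}\int_{\mathcal D}\mathbf 1_{|L_3|<\delta}\,|L_3'|^2\,g\;d^2u .$$

The sum defining $Y$ has at most $N$ terms. Fatou's lemma and the density bound therefore give

$$\int Y^p\le C\int_{|v|<C}|v|^{2-p}\,d^2v\int_{|\mathbf l|<C}|\mathbf l|^{-p}\,d^4l<\infty\qquad\text{for }0<p<4.$$

Finally, $A_t\le e^{\Gamma|t|}$ for a fixed constant $\Gamma$. By (C3) and a finite covering of phase space,

$$\int A_t^4\le e^{(4-p)\Gamma|t|}\int A_t^p\le Ce^{[(4-p)\Gamma+p\epsilon]|t|}.$$

Letting $p\to4$ and $\epsilon\to0$ proves Theorem 3. ∎
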